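\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=28mm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem*{Main}{Main results}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\DeclareMathOperator{\Res}{Res}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathcal R}
\newcommand{\D}{\mathcal D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sK}{\mathsf K}
\newcommand{\sI}{\mathsf I}
\newcommand{\eu}{\mathbf e}
\newcommand{\ft}{\mathfrak t}
\newcommand{\br}[1]{\langle #1\rangle}

\title{$I$-functions of Calabi--Yau manifolds in flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

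\begin{document}
\begin{abstract}
We give explicit $I$-functions for Calabi--Yau zero loci of arbitrary direct sums of globally generated irreducible homogeneous vector bundles on flag varieties $G/P$ of any Lie type. We prove that the holomorphic period and the mirror map have integer coefficients. When $G/P$ has Picard number one, we prove that the differential operator of the $I$-function has rational coefficients and is of geometric origin, and that the Yukawa coupling is a rational function.
\end{abstract}
\maketitle

\section{Introduction}
Let $X=G/P$ be a flag variety and let $\E$ be a direct sum of non-trivial globally generated irreducible homogeneous vector bundles on $X$. The zero locus $Y$ of a general section of $\E$ has trivial canonical bundle if $c_1(\E)=c_1(X)$. Mirror symmetry predicts that the genus zero Gromov--Witten invariants of $Y$ are then encoded by an $I$-function which solves a Picard--Fuchs equation and has an integral mirror map.

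Inoue, Ito and Miura \cite{IIM} studied the 22 families in which $X$ is a Grassmannian and $Y$ is a Calabi--Yau 3-fold of Picard number one. They determined $I$-functions for 21 of them and conjectured one for the remaining family, No.~18. They also listed fourth order operators, most of which were found by fitting an ansatz to the series. Webb \cite{Web} proved the abelian/nonabelian correspondence needed for No.~18. That correspondence \cite{BCK,CFKS,Web} requires a presentation of the ambient space as a quotient of an l.c.i.\ affine variety, with $\E$ induced by a representation. We know of no such presentation for a general pair $(G/P,\E)$. In this paper we abelianize with respect to the Levi factor $L$ of $P$ instead.

Let $G$ be semisimple and simply connected, with coroot lattice $\Lambda\subset\ft$. Let $\Lambda_+$ be the monoid spanned by the simple coroots $\alpha_i^\vee$. Let $R_L^+$ and $\Lambda_L$ be the positive roots and the coroot lattice of $L$, and write $\bar d$ for the class of $d$ in $\Lambda/\Lambda_L=H_2(X,\Z)$. Using a Weyl invariant inner product, define rational functions $J_a(x,z)$ on $\ft\times\C$ by $J_0=1$, $J_a=0$ for $a\notin\Lambda_+$, and the Toda recursion
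\begin{equation}\label{toda}
\bigl((x+az,x+az)-(x,x)\bigr)J_a=\sum_i(\alpha_i^\vee,\alpha_i^\vee)J_{a-\alpha_i^\vee}.
\end{equation}
For a weight $\mu$, regarded as a linear form in $x$, and a multiset $S$ of weights, put
\[
[\mu]_n=\frac{\prod_{m\le n}(\mu+mz)}{\prod_{m\le0}(\mu+mz)},\qquad [S]_d=\prod_{\mu\in S}[\mu]_{\mu(d)}.
\]
We denote a homogeneous bundle and its multiset of weights by the same letter. Define
\begin{equation}\label{Idef}
K_d=[R_L^+]_d\sum_{a+b=d,\ b\in\Lambda_L}J_a(x,z)\,J_b(x+dz,-z),\qquad
I^\E=\sum_{d}q^{\bar d}K_d\,[\E]_d .
\end{equation}

\begin{Main}
Each power of $q$ occurs in finitely many non-zero terms of $I^\E$, and their sum defines a class in $H^*(X,\Q)[z^{\pm1}]$.
\begin{enumerate}
\item[(i)] If $c_1(X)-c_1(\E)$ is nef, then $I^\E=I_0(q)\bigl(1+g(q)/z+O(z^{-2})\bigr)$ with $I_0\in\Q[\![q]\!]$ and $g\in H^{\le2}(X,\Q)[\![q]\!]$, and $I^\E|_Y=I_0(q)\,J_Y(g(q)|_Y)$.
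\item[(ii)] If $c_1(\E)=c_1(X)$, then $I_0(q)$ and $\exp(g(q)\cdot D)$, for every $D\in H_2(X,\Z)$, have integer coefficients.
\item[(iii)] Suppose moreover that $\operatorname{Pic}X=\Z H$, with $H$ ample. Let $\mathcal P$ be the monic operator of least order in $\theta=q\,d/dq$ over $\Q(\!(q)\!)$ which annihilates $e(\E)\,q^HI^\E|_{z=1}$. Then $\mathcal P$ has coefficients in $\Q(q)$, computable by finite linear algebra. Its irreducible factors occur in the Gauss--Manin connection of a family of smooth affine varieties, so it is Fuchsian with rational exponents. The Yukawa coupling is rational in $q$. If $Y$ is a Calabi--Yau $3$-fold of Picard number one, then $\mathcal P$ has order four, is self-dual, and has maximally unipotent monodromy at $q=0$.
\item[(iv)] After restriction to $Y$ and removal of the prefactor $zq^{H/z}$, the $I$-functions of \cite{IIM}, including that of No.~$18$, are given by \eqref{Idef}. Hence {\rm(ii)} and {\rm(iii)} hold for them.
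\end{enumerate}
\end{Main}

The recursion \eqref{toda} for $G/B$ is due to Kim \cite{Kim}, and Braverman \cite{Bra} described the untwisted $J$-function of $G/P$ by Whittaker vectors. The $K_d$ expand the Toda series of $G$ in those of $L$; in type $A$ such expansions go back to \cite{KL}. Our proof of (i) follows Givental's localization method \cite{Giv1}.

Integrality of mirror maps was conjectured in \cite{BvS}. It was proved for many hypergeometric and toric examples in \cite{LY,KR,GHHPS}. See \cite{BS} for further references, including work on GIT targets. Our proof of (ii) uses admissible series in the sense of Kontsevich and Soibelman \cite{KS}, and a comparison at roots of unity modelled on \cite{GT,Giv2}. Residue formulas for Yukawa couplings in Grassmannians appear in \cite{UY,KOUY}.

We do not prove that $\mathcal P$ is irreducible, or that the family in (iii) consists of Calabi--Yau varieties. We have not carried out the linear algebra in (iii), so we do not certify the numerical coefficients of the operators listed in \cite{IIM}.

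Section \ref{prel} collects the facts on $J$-functions that we use. We prove (i) in Section \ref{mirror}, (ii) in Section \ref{integ}, (iii) in Section \ref{pf} and (iv) in Section \ref{grass}.

\section{Preliminaries}\label{prel}
\subsection{Homogeneous vector bundles}
Let $T$ be the maximal torus, $R^+$ the set of positive roots, and $W\supset W_L$ the Weyl groups of $G$ and $L$. Write $|a|$ for the height of $a\in\Lambda$. We take the Borel subgroup $B\subset P$ to contain the negative root groups. Restriction to the base point identifies $H_G^*(X,\Q)$ with $\R=\Q[\ft]^{W_L}$, and $H^*(X,\Q)$ is its quotient by the $W$-invariants of positive degree. Chern roots become weights; for instance $T_X=R^+\setminus R_L^+$. Put
\[
\eu=\prod_{\mu\in\E}\mu,\qquad \omega=\prod_{\gamma\in R_L^+}\gamma,\qquad C=\bigcap_{w\in W_L}w\Lambda_+ .
\]
The map $d\mapsto\bar d$ has finite fibres on the monoid $C$, and the fibre over $0$ is $\{0\}$. Indeed, $\sum_{w\in W_L}wd$ depends only on $\bar d$ and lies in $d+\Lambda_+$.

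The highest weights of $\E$ are dominant for $G$, and every weight of $\E$ is a convex combination of their $W_L$-translates. Hence $\mu(d)\ge0$ for $\mu\in\E$ and $d\in C$. No weight of $\E$ lies in the span of $R_L^+$, since the corresponding summand would be globally generated with $c_1=0$, hence trivial.

\subsection{$\E$-twisted $J$-functions}
Statements about poles of a series always refer to each of its coefficients. A function is \emph{regular along} a divisor if it is regular at the generic point of each component.

\begin{Definition}
A series $F\in\Q(x,z)[\![q]\!]$ is \emph{recursive} if its poles lie on $z=0$ and on the hyperplanes $\beta+mz=0$ with $\beta\in T_X$, $m\ge1$, and if along each of the latter
\[
F(x,z)-q^{\bar d}\frac{[\E]_d}{[T_X]_d}F(x+dz,z)\qquad(d=m\beta^\vee)
\]
is regular. Note that $x+dz=s_\beta x$ on this hyperplane.
\end{Definition}

Let $J^\E(\bm\tau)=1+\bm\tau/z+O(z^{-2})$ be the $G$-equivariant $\E$-twisted $J$-function, with formal parameter $\bm\tau$ in $\R$. All our $J$-functions are those of \cite[Section 2]{IIM} divided by $z$. The torus has finitely many fixed points and one-dimensional orbits on $X$, so the standard localization results apply.

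\begin{Fact}\label{coh}
\begin{enumerate}
\item[(a)] {\rm\cite{Giv1,Bro,FL}} $J^\E(\bm\tau)$ is recursive, and $z\log J^\E(\bm\tau)$ is regular along $z=0$. The series $S_\phi(z)=z\partial_\phi J^\E$, $\phi\in\R$, satisfy $\int_X\eu\,S_\phi(-z)S_{\phi'}(z)=\int_X\eu\,\phi\phi'$.
\item[(b)] {\rm\cite{KKP,Coa}} The non-equivariant limit of $J^\E(\bm\tau)$ restricts to $J_Y(\bm\tau|_Y)$, curve classes being pushed forward to $X$.
\item[(c)] {\rm\cite{Kim,Bra}} For $X=G/B$ and $\E=0$ we have $J^\E(0)=\sum_aq^aJ_a$.
\end{enumerate}
\end{Fact}

The assertion on the logarithm says that the expansion at $z=0$ lies on the Lagrangian cone of a point.

\subsection{The $K$-theoretic $J$-function of $G/B$}
We work on $\mathbb T=T\times\C^*$ with coordinates $(t,v)$. Write $t^\mu$ for a character, and $tv^d$ for the translate of $t$ by the cocharacter $d$ evaluated at $v$. Put $Z_{\beta,n}=\{t^\beta v^n=1\}$. Define $\br{\mu}_n$ and $\br{S}_d$ like $[\mu]_n$ and $[S]_d$, with $1-t^\mu v^m$ in place of $\mu+mz$.

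Every series $F=\sum_{a\in\Lambda_+}F_aQ^a$ with $F_a\in\C(\mathbb T)$ and $F_0=1$ can be written uniquely as
\begin{equation}\label{PE}
F=\exp\sum_{k\ge1}\frac{\phi(Q^k,t^k,v^k)}{k(1-v^k)},\qquad \phi=\sum_{a\ne0}\phi_aQ^a.
\end{equation}
We call $F$ \emph{admissible} if $\phi$ is regular along $v=\zeta$ for every root of unity $\zeta$. In that case put $u=\sum_k\phi(Q^k,t^k,1)/k^2$. If $\zeta$ has order $m$, then
\begin{equation}\label{polar}
\log F-\frac{u(Q^m,t^m)}{m(1-v^m)}\quad\text{is regular along }v=\zeta .
\end{equation}

Let $M_a\subset\overline M_{0,1}(G/B,a)$ be the fibre of the evaluation map over the base point, with cotangent line bundle $\mathcal L$. Put $\sJ_0=1$ and $\sJ_a=(1-v)^{-1}\sum_{k\ge0}v^k\chi_T(M_a,\mathcal L^k)$ for $a\neq0$. Characters are normalized so that the cotangent weights at the base point are $t^\beta$, $\beta\in R^+$.

\begin{Fact}[{\cite{GL,Giv2}, \cite[Sections 2 and 3]{GY}}]\label{kth}
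\begin{enumerate}
\item[(a)] For $a\ne0$, the function $\sJ_a$ is rational, regular at $v=0$, and $O(v^{-2})$ at $v=\infty$. For a simple root $\alpha$ we have $\sJ_{k\alpha^\vee}^{-1}=\br{\alpha}_k\prod_{j=1}^k(1-v^j)$.
\item[(b)] The poles of $\sJ_a$ lie at roots of unity $v=\zeta$ and on $Z_{\beta,m}$ with $\beta\in R^+$, $m\ge1$. For $d=m\beta^\vee$, the difference $\sJ_a(t)-\br{R^+}_d^{-1}\sJ_{a-d}(tv^d)$ is regular along $Z_{\beta,m}$.
\item[(c)] The series $\sum_a\sJ_aQ^a$ is admissible.
\end{enumerate}
\end{Fact}

Parts (b) and (c) are the two localization criteria of \cite{GY}, which apply to any target with isolated fixed points and one-dimensional orbits. Since $\sJ_a\in\Z[T][\![v]\!]$, it belongs to the ring $\mathcal A$ obtained from $\Z[\mathbb T]$ by inverting all $1-v^k$ $(k\ge1)$ and $1-t^\beta v^n$ $(\beta\in R^+,\ n\in\Z)$.

\section{$I$-functions via the Toda recursion}\label{mirror}
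We first construct a $K$-theoretic version of $K_d$, which is also needed in Section \ref{integ}.

\subsection{Difference operators}
Let $\D$ be the ring of formal sums $F=\sum_{a\in\Lambda_+}F_a\tau_a$ with $F_a\in\C(\mathbb T)$, where $\tau_af(t)=f(tv^a)\tau_a$. The \emph{symbol} of $F$ is $\sum F_aQ^a$, and $F$ is admissible if its symbol is. For a multiset $S$ of non-zero weights, the identity $\br{S}_{a+b}(t)=\br{S}_a(t)\br{S}_b(tv^a)$ shows that $\sigma_S(f\tau_a)=\br{S}_af\tau_a$ is an automorphism of $\D$. Put
\[
\sJ=\sum_a\sJ_a\tau_a,\qquad \sJ_L=\sum_{a\in\Lambda_L}\sJ_a\tau_a,\qquad
\sK=\sum_d\sK_d\tau_d=\sigma_{R_L^+}(\sJ\,\sJ_L^{-1}).
\]
Then $\sK_d\in\mathcal A$, and $\sK_0=1$ is the only non-zero coefficient with $\bar d=0$.

Let $\beta\in T_X$. By Fact \ref{kth}(b), $\sJ_L$ has no pole on any $Z_{\beta,n}$. Hence $\sK$ has none for $n\le0$. Multiplying the recursion for $\sJ$ on the right by $\sJ_L^{-1}$ and applying $\sigma_{R_L^+}$, we find that
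\begin{equation}\label{rec}
\bigl(1-\br{T_X}_{d}^{-1}\tau_{d}\bigr)\sK\quad\text{is regular along }Z_{\beta,m}\qquad(d=m\beta^\vee,\ m\ge1).
\end{equation}

The following lemma is a variant of results of \cite{KS} and \cite[IV]{Giv2}.

\begin{Lemma}\label{adm}
Admissible operators form a group which is stable under each $\sigma_S$. In particular $\sK$ and $\sigma_\E\sK$ are admissible.
\end{Lemma}
\begin{proof}
Let $\D^\circ\subset\D$ consist of the operators regular at all roots of unity, and let $\D_\zeta$ be its specialization at $v=\zeta$. For $\zeta$ of order $m$ there is a ring homomorphism $\mathrm{Fr}\colon\D_1\to\D_\zeta$, $f(t)\tau_a\mapsto f(t^m)\tau_{ma}$. Call a continuous $\C(v)$-algebra automorphism of $\D$ \emph{good} if it maps $\D^\circ$ onto itself and its specializations commute with all the maps $\mathrm{Fr}$. Good automorphisms form a group. It contains $\sigma_S$, because $\br{\mu}_{mk}=(1-t^{m\mu})^k$ at $v=\zeta$. It therefore suffices to show that an operator $F$ with $F_0=1$ is admissible if and only if conjugation by $F$ is good.

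Let $F$ be admissible. The operator $A=F\,t^\lambda\tau_b\,F^{-1}$ is determined recursively by the equation of symbols
\[
\sum_cA_cQ^c\,\frac{F(Q,tv^c)}{F(Q,t)}=t^\lambda Q^b\,\frac{F(Qv^\lambda,t)}{F(Q,t)},\qquad\text{where }(Qv^\lambda)^a=v^{\lambda(a)}Q^a .
\]
By \eqref{polar} the ratios are regular along $v=\zeta$, so $A\in\D^\circ$. At $v=1$ they equal $\exp(-\partial u)$, where $\partial$ is the invariant derivative in $t$ along $c$, respectively in $Q$ along $\lambda$. At $v=\zeta$, the ratios for $mc$ and $m\lambda$ are the same series evaluated at $(Q^m,t^m)$. Thus $\mathrm{Fr}(A|_{v=1})$ solves the equation for $(m\lambda,mb)$ at $v=\zeta$. These statements pass to sums and inverses, hence to all of $\D^\circ$. Conjugation is unitriangular for the height filtration, so it is bijective on $\D^\circ$. Hence it is good.

Conversely, let conjugation by $F$ be good, and suppose that $\phi_a$ in \eqref{PE} is regular at all roots of unity for $|a|<n$. These $\phi_a$ define an admissible $F'$, and
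\[
F'^{-1}F=1+\sum_{|a|=n}c_a\tau_a+\cdots,\qquad c_a=\phi_a/(1-v).
\]
Conjugation by this operator is good. It sends $t^\lambda$ to $t^\lambda(1+\sum c_a(v^{\lambda(a)}-1)\tau_a+\cdots)$. Choose $\lambda$ with $\lambda(a)\ne0$. Then $c_a$ has at most a simple pole at $v=1$. For $m>1$, the image of $t^{m\lambda}$ in $\D_\zeta$ has no term of height $n$, by compatibility with $\mathrm{Fr}$. So $c_a(v^{m\lambda(a)}-1)$ vanishes at $v=\zeta$, and $c_a$ is regular there. This completes the induction.
\end{proof}

\subsection{Roots of the Levi factor}
Fix $\gamma\in R_L^+$, $n\in\Z$ and a component $Z$ of $Z_{\gamma,n}$, with local ring $\mathcal O$ and uniformizer $\pi$. Put $d^\dagger=s_\gamma d+n\gamma^\vee$, so that $s_\gamma(tv^d)=tv^{d^\dagger}$ on $Z$. For $S=T_X$ or $S=\E$, the function $\br{S}_d$ is a unit of $\mathcal O$, and
\begin{equation}\label{dagger}
\br{S}_d\equiv\br{S}_{d^\dagger}\pmod\pi.
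\end{equation}
Indeed, in the ratio $\br{S}_{d^\dagger-d}(tv^d)$ the factors of $\mu$ and $s_\gamma\mu$ are mutually inverse on $Z$, and those with $\mu=s_\gamma\mu$ equal $1$. We represent $F\in\D$ by the triangular matrix $F(b,d)=F_{d-b}(tv^b)$ with $b,d\in\Lambda$. This respects products.

\begin{Lemma}\label{levi}
The functions $\pi\sK(b,d)$ and $\sK(b,d)+\sK(b,d^\dagger)$ belong to $\mathcal O$. Modulo $\pi$, they do not change when $b$ is replaced by $b^\dagger$.
\end{Lemma}
\begin{proof}
Let $\mathcal F$ be the module of functions $\Lambda\to\mathcal O$ supported in finitely many translates of $-\Lambda_+$. Let $\mathcal F^\dagger$ be the submodule defined by $f(b)\equiv f(b^\dagger)$ for all $b$. Choose a power $\kappa$ of $\pi$ such that $\kappa/\br{\gamma}_{\gamma(b)}$ has order $0$ along $Z$ for $\gamma(b)\ge n$ and order $1$ for $\gamma(b)<n$. Put
\[
M(b,d)=\kappa\br{R^+}_b^{-1}\sJ(b,d),\qquad M_L(b,d)=\kappa\br{R_L^+}_b^{-1}\sJ_L(b,d).
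\]
Fact \ref{kth}(b), applied at $tv^b$, says that $M$ has entries in $\mathcal O$ and $M(b,d)\equiv M(b^\dagger,d)$. The same holds for $M_L$ by \eqref{dagger}. So both matrices map $\mathcal F$ to $\mathcal F^\dagger$.

The map $M_L$ is onto. Given $f'\in\mathcal F^\dagger$, solve
\[
M_L(b,b)f(b)=f'(b)-\sum_{d>b}M_L(b,d)f(d)
\]
by descending induction on the height of $b$. If $\gamma(b)\ge n$, the diagonal entry is a unit. Otherwise it has order one and $b^\dagger>b$. The right hand side is then divisible by $\pi$, by the equation already solved for $b^\dagger$.

Hence $MM_L^{-1}$ preserves $\mathcal F^\dagger$. Its entries are $\br{T_X}_b^{-1}\sK(b,d)$, so $\sK$ preserves $\mathcal F^\dagger$ by \eqref{dagger}. Apply it to $\pi1_d$ and $1_d+1_{d^\dagger}$, where $1_d$ is the indicator function of $d$.
\end{proof}

\begin{Proposition}\label{sym}
We have $\sK_{wd}(wt)=\sK_d(t)$ for all $w\in W_L$ and $d\in\Lambda$. In particular $\sK_d=0$ unless $d\in C$.
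\end{Proposition}
\begin{proof}
Step 1. Suppose that $R_L^+=\{\alpha\}$. Put $s=s_\alpha$ and $\delta_d(t)=\sK_d(t)-\sK_{sd}(st)$. We use induction on the effective class $D=\bar d$, the case $D=0$ being clear. We first show that $(1-v)\delta_d$ is regular on $\mathbb T$.

Since $s$ permutes $T_X$, the recursion \eqref{rec} and the induction hypothesis exclude poles on $Z_{\beta,m}$ for $\beta\in T_X$. Let $\sum\ell_dQ^d$ be the logarithm of the symbol of $\sK$. The difference $\ell_d-\sK_d$ is a polynomial in terms of lower class, so $\delta_d=\ell_d(t)-\ell_{sd}(st)$. By Lemma \ref{adm} and \eqref{polar}, this has at most a simple pole at $v=1$. At a root of unity of order $m>1$, the polar part of $\ell_d$ is determined by $\ell_{d/m}$, and is zero if $d\notin m\Lambda$. So it cancels in $\delta_d$, by induction.

Finally let $Z\subset Z_{\alpha,n}$ be as above. The involution $r(t)=s(t)v^{-n\alpha^\vee}$ fixes $Z$ pointwise and acts by $-1$ on its conormal line. Moreover $\sK_{sd}(st)=r^*\sK(0^\dagger,d^\dagger)$. By Lemma \ref{levi}, $\sK(0,d)$ and $\sK(0^\dagger,d^\dagger)$ have at most simple poles, with opposite polar parts. Hence $\delta_d$ is regular along $Z$. Applied to $\sK(b,d)+\sK(b,d^\dagger)$, the same lemma gives
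\begin{equation}\label{van}
\delta_d+\delta_{d^\dagger}=0\quad\text{on }Z_{\alpha,n}.
\end{equation}

Step 2. Suppose that $\delta_d\ne0$ for some $d$ of class $D$, and choose one with $k=|\alpha(d)|$ minimal. Replacing $d$ by $sd$, we may assume $\alpha(d)=k$. We have $\alpha(d^\dagger)=2n-k$. So $\delta_{d^\dagger}=0$ for $1\le n<k$, and $d^\dagger=d$ for $n=k$. By \eqref{van}, $(1-v)\delta_d/\br{\alpha}_k$ is regular on $\mathbb T$.

Put $A=\sJ\,\sJ_L^{-1}$. By Fact \ref{kth}(a), every $\sJ_{j\alpha^\vee}(tv^b)$ is regular at $v=0$ and $v=\infty$. Solving $A\sJ_L=\sJ$ recursively, we see that each $A_b$ with $\bar b\ne0$ is regular at $v=0$ and $O(v^{-2})$ at infinity. The same is then true of
\[
\frac{\delta_d}{\br{\alpha}_k}=A_d(t)-A_{sd}(st)\frac{\br{-\alpha}_{-k}}{\br{\alpha}_k}.
\]
Thus $(1-v)\delta_d/\br{\alpha}_k$ is a polynomial in $v$ vanishing at infinity, a contradiction.

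Step 3. For general $L$, let $\alpha$ be a simple root of $L$. Let $\sK'$ be the operator attached to the Levi subgroup with the single positive root $\alpha$, and let $\sK'_L$ be its part supported on $\Lambda_L$. The reflection $s_\alpha$ acts on the ring of operators supported on $\Lambda_+\cap s_\alpha\Lambda_+$. By Steps 1 and 2, both operators lie in this ring and are fixed. As $s_\alpha$ permutes $R_L^+\setminus\{\alpha\}$, it also fixes $\sK=\sigma_{R_L^+\setminus\{\alpha\}}(\sK'(\sK'_L)^{-1})$.
\end{proof}

\subsection{The mirror theorem}
Substitute $t=e^{-\epsilon x}$ and $v=e^{-\epsilon z}$. An element of $\mathcal A$ becomes a Laurent series in $\epsilon$ whose $j$-th coefficient is a homogeneous rational function of degree $j$. We have $\br{\mu}_n=\epsilon^n([\mu]_n+O(\epsilon))$. We claim that
\[
\sJ_a=\epsilon^{-2|a|}(J_a+O(\epsilon)).
\]
Assume this below $a\neq0$, and let $\Delta$ be the coefficient of $\epsilon^j$ in $\sJ_a-\epsilon^{-2|a|}J_a$, where $j\le-2|a|$. The recursions in Facts \ref{coh} and \ref{kth} show that $\Delta$ has poles only on $z=0$. Comparing logarithms shows that this pole is at most simple. So $z\Delta$ is a polynomial of negative degree, and the claim follows.

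Let $\mathbb J$, $\mathbb J_L$ and $\mathbb K=\sigma_{R_L^+}(\mathbb J\,\mathbb J_L^{-1})$ be the additive versions of our operators. They are formed with $J_a$, $[S]_d$ and $\tau_af(x)=f(x+az)\tau_a$. Let $\flat$ be the anti-involution which fixes $x$ and $\tau_a$ and sends $z$ to $-z$. The recursion \eqref{toda} reads $\mathbb J\,\mathbb H=(x,x)\mathbb J$, where $\mathbb H=(x,x)-\sum(\alpha_i^\vee,\alpha_i^\vee)\tau_{\alpha_i^\vee}=\mathbb H^\flat$. Hence $\mathbb J\,\mathbb J^\flat$ commutes with $(x,x)$, which forces it to be $1$. The same argument applies to $L$:
\begin{equation}\label{unit}
\mathbb J^\flat=\mathbb J^{-1},\qquad \mathbb J_L^\flat=\mathbb J_L^{-1}.
\end{equation}
Therefore the coefficients of $\mathbb K$ are the $K_d$ of \eqref{Idef}, and
\begin{equation}\label{lim}
\sK_d=\epsilon^{-c_1(X)\cdot\bar d}(K_d+O(\epsilon)).
\end{equation}
For a rational function $f$, put $I[f]=\sum_{d\in C}q^{\bar d}K_d[\E]_df(x+dz,z)$. Thus $I^\E=I[1]$.

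\begin{Lemma}\label{ins}
For $f\in\R[z]$, the series $I[f]$ is $W_L$-invariant and recursive. The series $z\log I^\E$ is regular along $z=0$, and so is $I[f]/I^\E$ for every rational $f$ regular along $z=0$.
\end{Lemma}
\begin{proof}
Take leading terms in $\epsilon$ in the results above. Invariance follows from Proposition \ref{sym}. Along $\gamma+nz=0$ with $\gamma\in R_L^+$, the poles of the terms $d$ and $d^\dagger$ cancel, by Lemma \ref{levi} and \eqref{dagger}. The recursion follows from \eqref{rec}, since $[\E]_d$ is a polynomial for $d\in C$.

Let $F$ be the symbol of $\sigma_\E\mathbb K$. By Lemma \ref{adm}, $z\log F$ is regular along $z=0$. For linear coordinates $x_i$ on $\ft$, let $\theta_iQ^d=x_i(d)Q^d$. The operators $F^{-1}\circ z\theta_i\circ F=z\theta_i+\theta_i(z\log F)$ raise the $(z,Q)$-adic order in $\Q(x)[\![z,Q]\!]$. By Taylor's formula, $F^{-1}f(x+z\theta,z)F$ lies in this ring. Now specialize $Q^d\mapsto q^{\bar d}$, which is allowed for series supported on $C$.
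\end{proof}

In particular, the expansion of $I[f]$ at $z=\infty$ has coefficients in $\R$ when $f\in\R[z]$. This proves the first assertion of the Main results. The coefficient of $q^D$ in $I^\E$ is homogeneous of degree $-(c_1(X)-c_1(\E))\cdot D$, which gives the expansion in (i). The rest of (i) follows from Fact \ref{coh}(b) and the next theorem.

\begin{Theorem}\label{mt}
If $c_1(X)-c_1(\E)$ is nef, then $I^\E=I_0\,J^\E(g)$ in equivariant cohomology. Moreover, for $f\in\R[z]$ we have $I[f]=S_\phi|_{\bm\tau=g}$ for some $\phi\in\R[z][\![q]\!]$, where $S_\phi$ is extended linearly in $z$ and $q$.
\end{Theorem}
\begin{proof}
Both $I^\E$ and $I_0J^\E(g)$ are recursive, and their logarithms have at most simple poles on $z=0$. A lowest non-zero $q$-coefficient of their difference would thus have no pole except a simple one on $z=0$. It would also be $O(z^{-2})$, which is impossible.

The series $I[f]$ and $S_\phi|_{\bm\tau=g}=\phi+O(q)$ are invariant and recursive, and their quotients by $I^\E$ are regular along $z=0$. A lowest coefficient of any such series has no poles, so it lies in $\R[z]$. We can therefore construct $\phi$ degree by degree.
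\end{proof}

\begin{Example}
Let $G=G_2$ and let $X$ be the quadric 5-fold, so that $R_L^+$ consists of the long simple root $\alpha=\alpha_2$. The bundle with weights $(5H\pm\alpha)/2$ defines a Calabi--Yau 3-fold of degree $14$ \cite{IMOU}. The elements of $C$ of class one are $d_j=\alpha_1^\vee+j\alpha^\vee$ with $0\le j\le3$. At $z=1$,
\[
K_{d_0}=\frac{2}{(2+H-\alpha)\,\alpha(\alpha-1)(\alpha-2)},\qquad
K_{d_1}=\frac{-18}{(2+3H-\alpha)\,\alpha(\alpha+1)(\alpha-2)}.
\]
Changing the sign of $\alpha$ gives $K_{d_3}$ and $K_{d_2}$. The pairs $\{d_0,d_3\}$ and $\{d_1,d_2\}$ contribute $35$ and $-18$ at $x=0$, so $I_0=1+17q+\cdots$. This agrees with the beginning of R\o dland's period for the Pfaffian 3-fold of degree $14$ \cite{Rod}.
\end{Example}

\section{Integrality via roots of unity}\label{integ}
From now on $c_1(\E)=c_1(X)$, so that $g$ takes values in $H^2(X,\Q)$. Put
\[
\sI=\sum_{d\in C}q^{\bar d}\sK_d\br{\E}_d\in\mathcal A[\![q]\!].
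\]
As in Lemma \ref{ins}, its poles lie at roots of unity and on $Z_{\beta,m}$ with $\beta\in T_X$, $m\ge1$. It satisfies the recursion with coefficients $\br{\E}_d/\br{T_X}_d$. It also satisfies \eqref{polar} for some $u(q,t)$.

\begin{Proposition}\label{lucas}
Let $\zeta$ be a root of unity of order $m$. There is a series $c_\zeta\in\C[\![q]\!]$ with constant term $1$ such that
\[
\sI(q,e^{-\epsilon x},\zeta e^{-\epsilon z/m})=c_\zeta(q)\,I^\E(q^m,x,z)+O(\epsilon).
\]
We have $c_1=1$.
\end{Proposition}
\begin{proof}
The case $m=1$ is \eqref{lim}. It implies $u(q,e^{-\epsilon x})=\epsilon u_0(q,x)+O(\epsilon^2)$, where $u_0=(z\log I^\E)|_{z=0}$.

For general $m$, the divisor $Z_{\beta,n}$ passes through $(1,\zeta)$ only if $n=mk$, and it then becomes $\beta+kz=0$. Since $\prod_{i=1}^{m-1}(1-\zeta^i)=m$, we have $\br{\mu}_{mj}=(m\epsilon)^j([\mu]_j+O(\epsilon))$ for all $j\in\Z$. The Calabi--Yau condition and the case $m=1$ give
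\[
\frac{\br{\E}_{md}}{\br{T_X}_{md}}=\frac{[\E]_d}{[T_X]_d}+O(\epsilon),\qquad
U:=\frac{u(q^m,t^m)}{m(1-v^m)}=\frac{u_0(q^m,x)}{z}+O(\epsilon).
\]
Suppose that $c_\zeta$ has been found in all degrees below $D$. Let $\Delta_j$ be the coefficient of $q^D\epsilon^j$ in $\sI-c_\zeta I^\E(q^m)$, where $j\le0$. By the first formula the two recursions agree modulo $\epsilon$, so $\Delta_j$ has no pole on $\beta+kz=0$. By the second formula and induction, $\Delta_j$ is also the coefficient of $q^D\epsilon^j$ in
\[
e^{-U}\sI-e^{-u_0(q^m,x)/z}c_\zeta I^\E(q^m),
\]
which is regular along $z=0$. So $\Delta_j$ is a homogeneous polynomial of degree $j$. It vanishes for $j<0$, and the constant $\Delta_0$ is the next coefficient of $c_\zeta$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
By Gauss's lemma, each coefficient of $\sI$ is an element of $\Z[\mathbb T]$ divided by factors $1-v^k$ and $1-t^\beta v^k$ with $k\ge1$. Let $\partial_\eta t^\mu=\mu(\eta)t^\mu$ for $\eta\in\Lambda$. Then the series
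\[
A(q,v)=\sI|_{t=1},\qquad B(q,v)=(\partial_\eta\log\sI)|_{t=1}
\]
have coefficients in $\Z[v^{\pm1},(1-v^k)^{-1}:k\ge1]$. An element of this ring with no pole at any root of unity lies in $\Z[v^{\pm1}]$.

Setting $x=0$ in Proposition \ref{lucas} shows that $A$ has no such pole. Hence $I_0(q)=A(q,1)$ is integral.

Put $g_\eta=g\cdot\bar\eta$. Taking the logarithmic derivative at $x=0$ in the same proposition gives
\[
\lim_{v\to\zeta}(1-v^m)B(q,v)=-g_\eta(q^m).
\]
Apply this to $\zeta^k$. With $l=\operatorname{lcm}(k,m)$, we obtain
\[
\lim_{v\to\zeta}(1-v^m)B(q^k,v^k)=-\frac ml\,g_\eta(q^l).
\]
Let $\bm\mu$ be the M\"obius function and $B'=\sum_{k\ge1}\bm\mu(k)B(q^k,v^k)$. If a prime $p$ divides $m$, the polar parts at $\zeta$ of the terms $k$ and $pk$ with $p\nmid k$ cancel. Thus $(1-v)B'$ has coefficients in $\Z[v^{\pm1}]$. Evaluating at $v=1$ gives
\[
\sum_{k\ge1}\frac{\bm\mu(k)}k\,g_\eta(q^k)=\sum_{D\ne0}b_Dq^D\quad\text{with }b_D\in\Z .
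\]
By M\"obius inversion, $\exp g_\eta=\prod_D(1-q^D)^{-b_D}$.
\end{proof}

\section{Picard--Fuchs operators}\label{pf}
\subsection{Calculation of the differential equation}
Replace $[\E]_d$ by
\[
[\E]'_d=[\E]_d\,\frac{\eu(x)}{\eu(x+dz)},\quad\text{which equals }\prod_{\mu\in\E}\prod_{m=0}^{\mu(d)-1}(\mu+mz)\text{ for }d\in C.
\]
Let $\sigma'_\E$ be the corresponding automorphism, and let $I'[f]=\eu\,I[f/\eu]$ be the corresponding series. Operators supported on $C$ act on $\Q(x,z)[\![q]\!]$, with $\tau_d$ acting by $f\mapsto q^{\bar d}f(x+dz)$. Then $I'[f]=(\sigma'_\E\mathbb K)f$. For homogeneous $p\in\Q[\ft]^W$ put
\[
\mathbb H_p=(\sigma'_\E\mathbb K)^{-1}\,p\,(\sigma'_\E\mathbb K),\qquad\text{so that}\quad I'[\mathbb H_pf]=p\,I'[f].
\]

\begin{Lemma}\label{finite}
The operator $\mathbb H_p$ is a finite sum. It maps $\R[z]$ to $\R[z][q]$, raises the degree in $(x,z)$ by $\deg p$, and is multiplication by $p$ modulo $q$.
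\end{Lemma}
\begin{proof}
Consider the invariant series which are recursive with $[\E]'_d$ in place of $[\E]_d$ and whose quotient by $I^\E$ is regular along $z=0$. The proof of Lemma \ref{ins} shows that $I'[f]=f+O(q)$ is such a series for $f\in\R[z]$. As in Theorem \ref{mt}, every such series is $I'[\phi]$ with $\phi\in\R[z][\![q]\!]$. Multiplication by $p$ preserves these series, since $p(s_\beta x)=p(x)$. Hence $\mathbb H_pf\in\R[z][\![q]\!]$.

This argument does not use the Calabi--Yau condition. For $P=B$, $\E=0$ and $f=1$, it shows that the coefficient of $\tau_a$ in $\mathbb J^{-1}p\,\mathbb J$ is a polynomial. Its degree is $\deg p-2|a|$, so it vanishes for $2|a|>\deg p$. Therefore
\[
\mathbb H_p=\sigma'_\E\sigma_{R_L^+}\bigl(\mathbb J_L(\mathbb J^{-1}p\,\mathbb J)\mathbb J_L^{-1}\bigr)
\]
involves only the classes $\bar a$ with $a\in\Lambda_+$ and $2|a|\le\deg p$. Being supported on $C$, it is finite. The last two assertions hold because $K_d[\E]'_d$ has degree zero and $K_0=1$.
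\end{proof}

Set $z=1$ and pass to $H^*(X,\Q)$, where $I'[\mathbb H_pf]=0$ for $\deg p>0$. Let $f_1,\dots,f_N\in\R$ be homogeneous lifts of a basis of $H^*(X,\Q)$. The finite-dimensional space $\R_{\le n}$ is spanned by those $f_i$ and $pf$ which have degree at most $n$, where $\deg p>0$. By Lemma \ref{finite} and Nakayama's lemma, the corresponding $f_i$ and $\mathbb H_pf$ span it over the local ring of $\Q[q]$ at the origin. Solving this finite linear system gives, for each $f\in\R$,
\begin{equation}\label{red}
\eu\,I[f]=I'[\eu f]=\sum_ir_i(q)\,I'[f_i],\qquad r_i\in\Q(q).
\end{equation}
The series $I'[f_i]=f_i+O(q)$ form a basis of $H^*(X,\Q)[\![q]\!]$.

Now let $\operatorname{Pic}X=\Z H$. Then $\theta^j(q^HI^\E)=q^HI[H^j]$. So $\mathcal P$ is the first linear relation among the vectors $(r_i)$ attached by \eqref{red} to $f=1,H,H^2,\dots$. It has coefficients in $\Q(q)$, as asserted.

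Suppose that $Y$ is a Calabi--Yau 3-fold of Picard number one. The push-forward from $H^{\rm even}(Y,\Q)=\Q[H]/(H^4)$ to $H^*(X,\Q)$ is injective, so $\mathcal P$ is the minimal operator of $q^HI^\E|_Y$. Since $I[H^j]=H^j+O(q)$, it has order four and reduces to $\theta^4$ at $q=0$. By (i), it is the mirror transform of the quantum differential operator $\partial_\tau^2\circ\kappa(\tau)^{-1}\circ\partial_\tau^2$, where $\kappa=\int_YH*H*H$. The latter is formally self-adjoint, so $\mathcal P$ is self-dual.

\subsection{The Yukawa coupling}
Choose homogeneous generators $p_1,\dots,p_l$ of $\Q[\ft]^W$ whose Jacobian in the coordinates $x_i$ is $\prod_{\beta\in R^+}\beta$. Put $h_j=(\mathbb H_{p_j}1)|_{z=0}\in\R[q]$. These are homogeneous deformations of the $p_j$, so they form a regular sequence over $\Q(q)$.

\begin{Proposition}
For homogeneous $f\in\R$ of degree $\dim Y$,
\[
\int_X\eu\;I^\E(-z)\,I[f](z)=\frac1{|W_L|}\Res_{x=0}\frac{\omega\,\eu\,f\;dx_1\cdots dx_l}{h_1\cdots h_l}\in\Q(q).
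\]
For $f=H^{\dim Y}$ this is the Yukawa coupling.
\end{Proposition}
\begin{proof}
Put $F=\sigma_\E\mathbb K$ and $\nu=\omega\eu$. Write the symbol of $F$ as $e^{u_0/z}(\rho+O(z))$, and put $y_i=x_i+\theta_iu_0$. We claim that
\begin{equation}\label{amp}
\rho^2=\frac{\nu(y)}{\nu(x)}\det\frac{\partial y}{\partial x}.
\end{equation}
For $p=p_j$, write $F^{-1}pF=\eu^{-1}\mathbb H_p\eu=\sum a_d(x,z)\tau_d$. In terms of symbols,
\begin{equation}\label{eig}
\sum_dQ^da_d(x+z\theta,z)F=p(x)F .
\end{equation}
By induction and the proof of Lemma \ref{ins}, each $a_d=a_d^0+za_d^1+\cdots$ is regular along $z=0$. From \eqref{unit} we obtain $F^\flat=\nu F^{-1}\nu^{-1}$. Hence $a_d(x+dz,-z)\nu(x+dz)=\nu(x)a_d(x,z)$, and so $2a_d^1=\partial_d(\nu a_d^0)/\nu$.

Let $h(y,Q)=\sum Q^da_d^0(y)$ and $V=\sum_i(\partial h/\partial y_i)\theta_i$. The leading term of \eqref{eig} is $h(y,Q)=p(x)$. Since $\theta_iy_k=\theta_ky_i$, differentiating it gives $\sum_dx_i(d)Q^da_d^0(y)=-Vy_i$. With this and the formula for $a_d^1$, the next term of \eqref{eig} becomes
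\[
V\log\bigl(\rho^2/\nu(y)\bigr)+\operatorname{div}V=0,
\]
where the divergence is taken in the variables $\log Q_i$. Differentiating $h(y,Q)=p(x)$ in $x_k$ shows that $V(\log Q_k+\partial u_0/\partial x_k)$ is independent of $Q$. So $V$ preserves the wedge product of the differentials of the functions $\log Q_k+\partial u_0/\partial x_k$. This says that $\det(\partial y/\partial x)$ satisfies the same equation as $\rho^2/\nu(y)$. The fields $V$ for $p_1,\dots,p_l$ span the same module as the $\theta_i$. Thus the ratio of the two solutions is independent of $Q$, which proves \eqref{amp}.

By Theorem \ref{mt} and Fact \ref{coh}(a), the equivariant integral in the statement is polynomial in $z$ and the equivariant parameters. It has degree zero, so we may compute it by localization at $z=0$. After specializing $Q^d\mapsto q^{\bar d}$, formula \eqref{amp} and the equations $h_j(y)=p_j(x)$ give the value
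\[
\frac1{|W_L|}\sum_{w\in W}\frac{\nu f}{\det(\partial h_j/\partial x_i)}\bigl(y(wx)\bigr).
\]
By B\'ezout's theorem, the $|W|$ distinct points $y(wx)$ are all the solutions of those equations. Since $\nu f$ has the same degree as the Jacobian, the sum is the stated Grothendieck residue.
\end{proof}

\subsection{Geometric origin}
We keep $\operatorname{Pic}X=\Z H$ and $z=1$, and use two known integrals. The first is the Whittaker function of the Langlands dual group in Lusztig coordinates.

\begin{Fact}[\cite{Chh,Lam}]\label{whit}
There are Laurent polynomials $\varphi_i$ in variables $\xi_\beta$ $(\beta\in R^+)$, homogeneous of degree $-1$ and with non-negative coefficients, such that
\[
Q^x\int_{\xi>0}\exp\Bigl(-\sum_\beta\xi_\beta-\sum_iQ^{\alpha_i^\vee}\varphi_i(\xi)\Bigr)\prod_\beta\xi_\beta^{-\beta(x)}\frac{d\xi_\beta}{\xi_\beta}
\]
is an eigenfunction of $(\theta,\theta)-\sum_i(\alpha_i^\vee,\alpha_i^\vee)Q^{\alpha_i^\vee}$ with eigenvalue $(x,x)$.
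\end{Fact}

\begin{Fact}[{\cite[Section 6]{Beu}}]\label{poch}
There is a compact $n$-cycle $\Pi$ in $\{\xi\in(\C^*)^{n+1}:\sum\xi_j=1\}$, equipped with single-valued branches of all $\log\xi_j$, such that
\[
\int_\Pi\prod_{j=0}^n\xi_j^{b_j-1}\,d\xi_1\cdots d\xi_n=\frac{\prod_j(1-e^{-2\pi ib_j})\Gamma(b_j)}{\Gamma(\sum_jb_j)} .
\]
\end{Fact}

When all $\beta(x)\ll0$, the integral in Fact \ref{whit} is differentiable to any prescribed order at $Q=0$, and its Taylor coefficients obey \eqref{toda}. Let $a=\sum a_i\alpha_i^\vee$ and $\prod\varphi_i^{a_i}=\sum_nc_{a,n}\xi^{-n}$. Euler's Gamma integral then gives
\[
J_a=\frac1{\prod a_i!}\sum_nc_{a,n}\prod_{\beta\in R^+}[\beta]_{n_\beta}^{-1},\qquad\text{with }\sum_\beta n_\beta=|a|.
\]
Insert this formula for $G$ and for the derived group of $L$ into \eqref{Idef}, noting that $J_b(y,-1)=J_b(-y,1)$. Use the multinomial theorem and the identity
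\[
\frac{[\gamma]_k}{[-\gamma-k]_n}=(-1)^k\,\frac{\gamma+k}{\gamma}\,\frac1{[-\gamma]_{n-k}} .
\]
The result has the form
\[
\omega(x)I^\E=\sum_{k\in\Z_{\ge0}^M,\ d(k)\in C}c^kq^{\bar d(k)}\,\omega(x+d(k))\,\frac{[\E]_{d(k)}}{\prod_j[\lambda_j]_{\ell_j(k)}} .
\]
Here $c\in\C^M$, and $d(k)$ and $\ell_j(k)$ are integral linear functions. The $\lambda_j$ are $0$ (once for each factorial $k_i!$), the roots $\beta\in R^+$, and the $-\gamma$ with $\gamma\in R_L^+$. Each power of $q$ occurs for finitely many $k$. We have $\sum\lambda_j=c_1(X)$ and $\sum\ell_j(k)=c_1(X)\cdot\bar d(k)$.

Apply Fact \ref{poch} with exponents $-\lambda_j-\ell_j(k)$ and $1+\mu+\mu(d(k))$, $\mu\in\E$, written as $b(x)+b'(k)$. By the Calabi--Yau condition their sum is $\operatorname{rank}\E$. By the reflection formula, the integral is therefore a fixed non-zero multiple of $\prod\Gamma(1-b_j(x)-b'_j(k))^{-1}$. After changing some signs in $c$, we obtain
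\begin{gather*}
\frac{\omega(x)\,I^\E}{\prod_j\Gamma(1+\lambda_j)\prod_\mu\Gamma(-\mu)}=\text{const}\cdot\int_\Pi\xi^{b(x)-1}\,\Omega(q,\xi,x)\,d\xi,\\
\Omega=\sum_{k\ge0,\ d(k)\in C}c^kq^{\bar d(k)}\omega(x+d(k))\,\xi^{b'(k)} .
\end{gather*}
The sum runs over the lattice points of a rational polyhedral cone on which $\bar d$ is positive away from $0$. So it converges uniformly on $\Pi$ for small $q$. It is polynomial in $x$ and rational in $(q,\xi)$, with denominator a product of binomials $1-c^kq^{\bar d(k)}\xi^{b'(k)}$ attached to the rays of the cone. Let $U_q$ be the complement of their zeros in $\{\xi\in(\C^*)^{n+1}:\sum\xi_j=1\}$.

The factor multiplying $I^\E$ is holomorphic, not identically zero, and independent of $q$. So every Taylor coefficient of $I^\E$ at $x=0$ is a finite constant linear combination of those of the integral. Each component of $\eu\,q^HI^\E$ is thus a sum of integrals over $\Pi$ of algebraic forms on $U_q$ times monomials in $\log\xi_j$ and $\log q$. These are periods of the relative de Rham cohomology of $(U_q)$ with coefficients in an iterated extension of trivial connections.

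By the long exact sequence, the composition factors of this cohomology occur in the ordinary Gauss--Manin connection of $(U_q)$, over a Zariski open subset of the $q$-line. As $\mathcal P$ is the minimal common annihilator of the components, the same is true of its factors. The regularity and monodromy theorems \cite{Kat} now complete the proof of (iii).

\section{Grassmannians and No.~18}\label{grass}
Let $X=G(k,n)$, and let $x=(x_1,\dots,x_k)$ now denote the Chern roots of $\mathcal S^*$. For $d\in C$, the vector $a=(x_i(d))$ lies in $\Z_{\ge0}^k$ and has sum $\bar d$.

\begin{Lemma}\label{span}
Fix $D\ge0$ and a symmetric polynomial $f$ in $k$ variables. There are symmetric polynomials $c_j,f_j$ with $\deg f_j\le kD$ such that $f(x+a)=\sum_jc_j(x)f_j(x+a)$ for all $a\in\Z_{\ge0}^k$ with sum $D$.
\end{Lemma}
\begin{proof}
On polynomials $r(u)$ of degree at most $D$, consider the linear map
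\[
r\longmapsto r(u)\prod_i(u-y_i)-r(u-1)\prod_i(u-x_i).
\]
For $y=x+a$ it kills $\prod_i\prod_{m=0}^{a_i-1}(u-x_i-m)$, so its maximal minors vanish. Substitute $e_1(y)=e_1(x)+D$. The entries become affine in the elementary symmetric functions $e_2(y),\dots,e_k(y)$, and the linear part is multiplication by $\sum_{i\ge2}(-1)^ie_i(y)u^{k-i}$. The maximal minors of this band matrix span all forms of degree $D+1$ in $e_2,\dots,e_k$, since their leading diagonal terms run over all monomials. Hence every monomial in $e_2,\dots,e_k$ reduces to monomials with at most $D$ factors.
\end{proof}

\begin{proof}[Proof of {\rm(iv)}]
Write $\E=\E'\oplus\E''$ with $\E''$ a sum of Schur functors of $\mathcal S^*$. First let $\E'=0$, or let $\E'=\wedge^5\mathcal Q$ on $G(2,8)$. The zero locus $X'$ of $\E'$ is the Grassmannian or the variety of determinantal nets of conics \cite[Section 5]{IIM}. We have $c_1(X')=\iota H$ with $\iota=n$ or $\iota=3$, so $\iota>k$.

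For a homogeneous symmetric polynomial $f$, let $\Phi(f)$ be the restriction to $X'$ of the series $I[f]$ for $\E'$. Let $\Phi'(f)$ be the abelianized $I$-function of the GIT quotient $X'$, with $f(x+az)$ inserted in each term. Here $a$ records the degrees of the abelianized summands of $\mathcal S^*|_{X'}$. In both cases $a\in\Z_{\ge0}^k$ and its sum is the degree; for nets of conics see the description of the Mori cone in \cite[Section 5.2]{IIM}.

As $\iota\ge2$, the mirror maps are trivial. So both series lie in the $\Q[z][\![q]\!]$-span of the $z\partial_\phi J_{X'}|_{\bm\tau=0}$. For $\Phi$ this follows from Theorem \ref{mt} and Fact \ref{coh}(b). For $\Phi'$ it follows by differentiating the big $I$-function, which is computed in \cite{Web} and lies on the Lagrangian cone by \cite{CFK}.

Suppose that $\Phi=\Phi'$ in degrees below $D>0$. Then the $q^D$-coefficient of $\Phi(f)-\Phi'(f)$ is polynomial in $z$ and homogeneous of degree $\deg f-\iota D$. It vanishes if $\deg f\le kD$. By Lemma \ref{span}, applied at $z=1$, it vanishes for all $f$. Thus $\Phi=\Phi'$.

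At $z=1$, twisting by $\E''$ amounts to inserting $f(x+a)/f(x)$ with $f=\prod_{\mu\in\E''}\Gamma(1+\mu)$. In each degree only finite jets of $f$ at the points $a$ matter, so $f$ may be replaced by a symmetric polynomial. The twisted series therefore agree. Together with the duality $G(k,n)\cong G(n-k,n)$, this covers No.~18 and all the functions of \cite[Section 3]{IIM}. For No.~16, that paper uses the function of No.~12.

For No.~25, take $\E'=\wedge^2\mathcal S^*\oplus\wedge^3\mathcal Q$. Since $c_1(X)-c_1(\E')=2H$, Theorem \ref{mt} gives $I^{\E'}=J^{\E'}(0)$. So $I^\E$ is its hypergeometric modification by $\mathcal O(1)^{\oplus2}$, which is the function used in \cite[Section 4]{IIM}.
\end{proof}

\end{document}
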